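# Two theorems on subgroups of Coxeter groups

Claude

*Autonomous unpublished manuscript*

## 1. Outline.

J.-P. Serre [11] showed that finitely generated Coxeter groups have finite virtual cohomological dimension (vcd). M. Davis [5] constructed a contractible complex on which such a group acts with finite stabilisers. M. Bestvina [1] used Coxeter groups to produce groups whose cohomological dimensions (cd) over $\mathbb Z$ and $\mathbb Q$ are finite and different.

The paper [6] of W. Dicks and I. J. Leary takes up both themes. It does not single out a main theorem, and two results have a claim to the title. Its Theorem 1 decides which Coxeter groups, of any rank, have finite vcd. Its Theorem 15, which meets the stated original aim of the paper, gives a small Eilenberg–Mac Lane space for a group $\Delta$ of Bestvina's kind. We know of no other proof of either. We prove both in full, from one splitting of a Coxeter group over a tree. No result of [6] is assumed.

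Firstly, we obtain the vcd criterion by a short induction on colours. The proof in [6] rests on Davis' contractibility theorem. Ours needs no complex for $\Gamma$ other than trees.

Secondly, we treat $\Delta$. In [6] this group is built by four amalgamations. Each is justified by a purpose-made group of automorphisms, which entails nineteen relator verifications, and the last also needs an eighteen-cell van Kampen diagram found by hand. We start instead inside a Coxeter group, where the amalgamations exist automatically. Twelve equations among involutions then replace both the auxiliary groups and the search for the diagram. This also proves that $\Delta$ has finite index in the Coxeter group, which [6] states without proof.

The splitting itself is well known. I. M. Chiswell [4] applied it to subgroups of right-angled Coxeter groups, and the tower of amalgams in [6] was found by his algorithm. We use that same tower, and the same eight elements of the Coxeter group. Removing one colour at a time is the method of Hermiller and Šunić [9] for right-angled Artin groups, extended to graph products in [10]. Reduction to complete graphs appears for Artin groups in [8], and products of trees are used for Coxeter groups in [7]. The easy half of Theorem 1 is proved as in [6], and our last calculation is a cubical version of the argument for Corollary 3 of [6].

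## 2. Introduction.

Let $(\Gamma,V)$ be a Coxeter system, with relators $(vw)^{m(v,w)}$ and with $V$ possibly infinite. The labelled graph $K^1(\Gamma,V)$ has vertex set $V$, and an edge labelled $m(v,w)$ between distinct $v,w$ whenever $m(v,w)<\infty$. A *morphism* of labelled graphs sends vertices to vertices and each edge to an edge with the same label. A *clique* is a set of pairwise adjacent vertices. We write $\Gamma_U=\langle U\rangle$, $U+p=U\cup\{p\}$ and $\bar x=x^{-1}$. Rings are non-zero, and cd is over $\mathbb Z$ unless a ring is named.

We use Bass–Serre theory [12] and the following classical facts.

**(A)** For $U\subseteq V$, the pair $(\Gamma_U,U)$ is a Coxeter system with the restricted function $m$. The element $vw$ has order $m(v,w)$ ([2], IV.1.8 and V.4.3).

**(B)** (Tits.) For finite $V$, letting $v$ act by $e_u\mapsto e_u+2\cos(\pi/m(u,v))e_v$ gives a faithful representation of $\Gamma$ on $\mathbb R^V$ ([2], V.4.4).

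**(C)** (Minkowski.) The kernel of $GL_d(\mathbb Z)\to GL_d(\mathbb Z/3)$ is torsion-free ([3], II.4).

**(D)** If a group acts on a tree without inversions, and all vertex stabilisers have cd at most $n$, then the group has cd at most $n+1$ ([3], VIII.2).

**(E)** (Whitehead.) Let $P\leftarrow Y\to S$ be $\pi_1$-injective cellular maps between aspherical one-vertex CW-complexes. Their based double mapping cylinder is aspherical, with fundamental group $\pi_1P*_{\pi_1Y}\pi_1S$ ([3], II.7). It consists of $P\vee S$ and an $(n+1)$-cell for each $n$-cell of $Y$ with $n\geq1$.

**The splitting.** Let $X\subseteq U\subseteq V$, with no two vertices of $X$ adjacent, and let $L(x)$ be the set of neighbours of $x$ in $U$. Form a tree of groups with central vertex group $\Gamma_{U-X}$ and, for each $x\in X$, a leaf $\Gamma_{L(x)+x}$ joined to the centre along $\Gamma_{L(x)}$. No Coxeter relator involves two different elements of $X$. So by (A), the fundamental group of this tree of groups has the same presentation as $\Gamma_U$. Hence:

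$(*)$ *$\Gamma_U$ acts on a tree, without inversions, with vertex stabilisers the conjugates of $\Gamma_{U-X}$ and of the groups $\Gamma_{L(x)+x}$.*

## 3. Coxeter groups of finite vcd.

**Theorem 1** ([6], Theorem 1). *A Coxeter group $\Gamma$ has finite vcd exactly when $K^1(\Gamma,V)$ admits a morphism to a finite labelled graph.*

**Proof.** If $\operatorname{vcd}\Gamma$ is finite, then $\Gamma$ has a finite quotient $Q$ with torsion-free kernel, and the map to $Q$ preserves all finite orders. Take the complete graph on the involutions of $Q$, and label $\{q,q'\}$ by the order of $qq'$. By (A), $K^1(\Gamma,V)$ maps to this graph by a morphism.

Conversely, take a morphism to a finite graph with vertex set $W$, and call the image of a vertex its *colour*. After discarding unused edges, the target is $K^1(\Gamma',W)$ for a Coxeter system $(\Gamma',W)$, and we get a homomorphism $\Gamma\to\Gamma'$. A clique $U$ maps bijectively to a clique with the same labels, so by (A) this homomorphism is injective on $\Gamma_U$.

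The matrix entries in (B) for $\Gamma'$ generate a ring $\mathcal O$ which is additively free of finite rank, since they are algebraic integers. The action on $\mathcal O^W$ therefore embeds $\Gamma'$ in some $GL_d(\mathbb Z)$. Let $\Lambda$ be the kernel in (C). It acts properly discontinuously, and hence freely, on the convex cone of positive definite matrices. Thus $\operatorname{cd}\Lambda\leq N=d(d+1)/2$. The inverse image $G$ of $\Lambda$ in $\Gamma$ is a normal subgroup of finite index.

Call a colour *bad* for $U\subseteq V$ if some vertex of $U$ of that colour is not adjacent to all the other vertices of $U$. Let $b(U)$ be the number of bad colours. We show by induction on $b(U)$ that
$$\operatorname{cd}(G\cap\Gamma_U)\leq N+b(U).$$

If $b(U)=0$, then $U$ is a clique and $G\cap\Gamma_U$ embeds in $\Lambda$. Otherwise choose a bad colour, and apply $(*)$ with $X$ the set of vertices of $U$ of that colour. The chosen colour is not bad for $U-X$ or for any $L(x)+x$, and passing to a subset creates no bad colours. Since $G$ is normal, induction shows that every vertex stabiliser in $G\cap\Gamma_U$ has cd at most $N+b(U)-1$. Now (D) completes the induction, and $\operatorname{cd}G\leq N+|W|$. $\square$

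## 4. Adding one vertex at a time.

From now on $\Gamma$ is right-angled, so adjacent generators commute. Let $E=(\mathbb Z/2)^3$, and suppose that the vertices are coloured by the elements $100$, $010$, $001$, $111$ of $E$, with adjacent vertices coloured differently. This defines $\psi:\Gamma\to E$. Put $G_U=\Gamma_U\cap\ker\psi$.

Any three of the colours form a basis of $E$. So $\psi(\Gamma_U)=E$ if $U$ carries at least three colours, and $G_U=1$ if $U$ is a clique of at most three vertices.

**Proposition 2.** *Let $U$ carry at least three colours, let $p\notin U$, and let $L$ be the set of neighbours of $p$ in $U$.*

*a) If $L$ is a pair of adjacent vertices, then any $\xi\in\Gamma_Up\Gamma_U\cap\ker\psi$ has infinite order, and $G_{U+p}=G_U*\langle\xi\rangle$.*

*b) If $L$ carries at least three colours, then $G_{U+p}=G_U*_HF$, where $H=G_L$ has index two in $F=G_{L+p}$.*

**Proof.** Let $G_{U+p}$ act on the tree for
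$$\Gamma_{U+p}=\Gamma_U*_{\Gamma_L}(\Gamma_L\times\langle p\rangle).$$
Its orbits on the cosets of a subgroup $\Gamma_T$ correspond to the cosets of $\psi(\Gamma_T)$ in $E$. In case b) the quotient graph is therefore a single edge, and $|F:H|=|\Gamma_{L+p}:\Gamma_L|=2$.

In case a) the quotient has two vertices and two edges, and $G_L=G_{L+p}=1$. The cosets of $\Gamma_{L+p}$ are vertices of valency two. Erase them, so that the quotient becomes one loop with vertex group $G_U$ and trivial edge group. Any element taking the vertex $\Gamma_U$ to a neighbour serves as a stable letter. The neighbours are the cosets $\gamma p\Gamma_U$ with $\gamma\in\Gamma_U$, so $\xi$ is such an element. $\square$

**Definition.** A presentation is *aspherical* if its 2-complex is.

**Proposition 3.** *Let $G=A*_HF$, where $A$ has an aspherical presentation and $F$ is free on $\xi,\eta_1,\dots,\eta_r$, with $r\geq 0$. Suppose that $H$ has index two in $F$ and contains every $\eta_i$. Write each $\eta_i$ as a word in the generators of $A$. Choose any signs, and any $r+1$ equations valid in $G$ which equate*
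$$\xi^2,\quad \xi^{\pm1}\eta_1\xi^{\pm1},\ \dots,\ \xi^{\pm1}\eta_r\xi^{\pm1}$$
*with words in the generators of $A$. Adding $\xi$ and these equations to the presentation of $A$ gives an aspherical presentation of $G$.*

**Proof.** The Schreier basis of $H$ consists of $\xi^2$, the $\eta_i$ and the $\xi\eta_i\bar\xi$. Multiplying the last elements on either side by powers of $\xi^2$ gives a basis with the chosen signs.

Apply (E), with $P$ the complex for $A$, with $Y$ and $S$ roses on the bases of $H$ and $F$, and with maps given by the chosen words. Each edge $\eta_i$ of $S$ cancels against the 2-cell equating it with its word. This cancellation is a homotopy equivalence, and it leaves the complex of the stated presentation. $\square$

## 5. The Eilenberg–Mac Lane space.

Let $\Delta$ have generators $s,t,u,v,w,x,y,z$ and the following relators.
$$\begin{array}{lll}
r_1=\bar sv\bar stu\bar tu\bar v&r_2=w^2\bar v^2&r_3=\bar sv\bar sv\bar ws\bar vsv\bar w\\
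r_4=x^2\bar v\bar sv\bar s&r_5=\bar xw\bar vs\bar vw\bar xs&r_6=u\bar vw\bar xu\bar x\bar wv\\
r_7=\bar wyt\bar vyw\bar vt&r_8=\bar ywu\bar wytu\bar t&r_9=y^2s\bar vs\bar v\\
r_{10}=zsu\bar vsu\bar vz&r_{11}=\bar zv\bar uv\bar ux\bar wzx\bar w&r_{12}=s\bar wyzs\bar wyx\bar wzx\bar w
\end{array}$$

**Theorem 4** ([6], Theorem 15). *Attaching one 3-cell to the 2-complex of this presentation, along the sphere of figures 3a and 3b of [6], gives a $K(\Delta,1)$. For any ring $R$, $\operatorname{cd}_R\Delta=3$ if $2R\neq R$, and $\operatorname{cd}_R\Delta=2$ if $2R=R$.*

**Proof.** *The Coxeter group.* Let $\Gamma$ be the right-angled Coxeter group on $V=\{a,\dots,k\}$ in which each vertex has the following neighbours.
$$\begin{array}{llll}
a:\ bgfjk&b:\ agcihk&c:\ bgdji&d:\ cgekj\\
e:\ dgfihk&f:\ ageij&g:\ abcdef&h:\ biek\\
i:\ bcjfeh&j:\ aficdk&k:\ abhedj
\end{array}$$
Each list, read cyclically, is a cycle without chords. So the complex $K$ of cliques is a closed connected surface. Its Euler characteristic is $11-30+20=1$, so it is a projective plane.

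Give the four colours to the classes $\{a,c,e\}$, $\{b,d,f\}$, $\{g,h,j\}$, $\{i,k\}$. Following [6], define elements of $\ker\psi$ by
$$\begin{array}{llll}
s=ca,&t=hbia,&u=akia,&v=bgia,\\ w=gifa,&x=fija,&y=fgie,&z=dgkc.
\end{array}$$
We shall show that $\Delta$ presents $\ker\psi$ on these elements.

*The twelve equations.* Put $\lambda=s\bar wy$ and $\mu=x\bar w$. Cancelling equal letters across letters that commute with them gives
$$\begin{array}{llll}
u\bar t=akbh,&s\bar vsv=iaia,&t\bar v=hg,&tu\bar t=ik,\\
\lambda=ce,&\mu=jg,&\mu z\lambda=jdke,&v\bar s=bgic,\\
\bar wv=fb,&v\bar w=\bar vw=bf,&u\bar v=akgb,&v\bar u\bar s=bgkc.
\end{array}$$
Up to inversion and conjugation in the free group, each relator is the equation shown beside it below. Each equation holds in $\Gamma$, since the same kind of cancellation takes both sides to the word in the last column.

| Relator | Equation | Value in $\Gamma$ |
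|---|---|---|
| $r_1$ | $(u\bar t)^2=\bar t(s\bar vsv)\bar t$ | $ahah$ |
| $r_2$ | $w^2=v^2$ | $giagia$ |
| $r_3$ | $\bar w(s\bar vsv)\bar w=\bar vs\bar vs$ | $aigiga$ |
| $r_4$ | $x^2=s\bar vsv$ | $iaia$ |
| $r_5$ | $\bar xs\bar x=\bar wv\bar sv\bar w$ | $facf$ |
| $r_6$ | $\bar xu\bar x=\bar wv\bar u\bar vw$ | $aiafkf$ |
| $r_7$ | $y(t\bar v)y=w\bar tv\bar w$ | $gfhf$ |
| $r_8$ | $y(tu\bar t)\bar y=w\bar u\bar w$ | $gfkfig$ |
| $r_9$ | $y^2=(v\bar s)^2$ | $gigi$ |
| $r_{10}$ | $z^2=(v\bar u\bar s)^2$ | $gkcgkc$ |
| $r_{11}$ | $z\mu\bar z=w\bar x(u\bar v)^2$ | $gjkgkg$ |
| $r_{12}$ | $(\mu z\lambda)^2=\mu\bar\lambda\bar\mu\lambda$ | $jeje$ |

For example, the two sides for $r_7$ are $fgie\cdot hg\cdot fgie=fgihfi=gfhf$ and $gifa\cdot aibh\cdot bf=gifihf=gfhf$.

*The first ten vertices.* Start from the triangle $abg$ and add $c,i,h$ in turn. By Proposition 2a), the resulting group $G_U$ is free on $s,v,t$. Next add $k,f,j,e$ in turn, using Proposition 2b). The groups $F=G_{L+p}$ are free, with the following bases.

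| $p$ | $L$ | Building $L+p$ | Basis $\xi;\ \eta_1,\dots$ of $F$ | Relators |
|---|---|---|---|---|
| $k$ | $a,b,h$ | $kab$, then $h$ | $u\bar t=akbh$ | $r_1$ |
| $f$ | $a,g,i$ | see below | $w;\ s\bar vsv=iaia$ | $r_2,r_3$ |
| $j$ | $k,a,f,i,c$ | $jaf$, then $i,c,k$ | $x;\ s,\ u$ | $r_4,r_5,r_6$ |
| $e$ | $g,f,i,h,k$ | $efg$, then $i,h,k$ | $y;\ t\bar v=hg,\ tu\bar t=ik$ | $r_7,r_8,r_9$ |

In the rows for $k$, $j$ and $e$, the basis comes from Proposition 2a), starting with the indicated triangle. Each added vertex is joined to exactly two earlier ones, which are adjacent. It occurs once in the corresponding basis element, whose other letters are earlier vertices.

For the row $f$, add $i$ to the triangle $afg$ and use the tree from the proof of Proposition 2, with its vertices of valency two erased. The group $F$ acts on this tree without inversions and simply transitively on vertices, so the tree is a Cayley graph of $F$. The elements taking the base vertex to its four neighbours are $w^{\pm1}$ and $(iagf)^{\pm1}$. Hence $w$ and $iagf$ form a basis, and so do $w$ and $iagf\cdot w=iaia$.

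In every row the $\eta_i$ do not involve $p$, so they lie in $H=G_L$. The listed relators are equations of exactly the form required by Proposition 3. In the first row we then replace the generator $u\bar t$ by $u$, which does not change the homotopy type. We conclude that
$$\langle s,t,u,v,w,x,y\mid r_1,\dots,r_9\rangle$$
is an aspherical presentation of $G_{V-d}$. Call its complex $P$.

*The last vertex.* By Proposition 2b), $\ker\psi=G_{V-d}*_HF$, where $F=G_{\{c,d,e,g,j,k\}}$ and $H=G_{\{c,e,g,j,k\}}$.

We find $F$ by the same procedure. Adding $e,j$ to the triangle $dcg$ gives the free group on $\lambda=ce$ and $\mu=jg$. Now add $k$, whose neighbours here are $e,d,j$. The group $G_{\{e,d,j,k\}}$ is infinite cyclic on $\mu z\lambda=jdke$, by Proposition 2a) applied to $kde$ and $j$. Propositions 2b) and 3, with the equation for $r_{12}$, give an aspherical presentation
$$F=\langle\lambda,\mu,z\mid\lambda z\lambda\mu z\mu\rangle .$$
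Call its complex $S$.

The index two subgroup $H$ contains $\lambda$ and $\mu$. In the corresponding double cover of $S$, contract the edge $z$ leaving the base point. The remaining edges are $\lambda$, $\mu$, $\alpha=z^2$, $\beta=z\mu\bar z$ and $\gamma=z\lambda\bar z$. The two 2-cells have boundaries $\lambda\gamma\beta\alpha\mu$ and $\gamma\alpha\lambda\mu\beta$. Merging them across $\gamma$ gives an aspherical complex $Y$ for
$$H=\langle\lambda,\mu,\alpha,\beta\mid\kappa\rangle,\qquad \kappa=\bar\lambda\bar\mu\bar\alpha\bar\beta\alpha\lambda\mu\beta .$$
It comes with a map $Y\to S$ inducing the inclusion of $H$ in $F$.

Send the edges of $Y$ to $P$ by
$$\lambda\mapsto s\bar wy,\qquad\mu\mapsto x\bar w,\qquad\alpha\mapsto(v\bar u\bar s)^2,\qquad\beta\mapsto w\bar x(u\bar v)^2 .$$
By the equations for $r_{10}$ and $r_{11}$, these words represent the correct elements of $H$. The image of $\kappa$ is therefore trivial in $G_{V-d}=\pi_1P$, and so it bounds a van Kampen diagram $D$ over $r_1,\dots,r_9$. Any such $D$ extends the map to $Y$.

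Apply (E), and cancel the edges $\lambda,\mu$ of $S$ against their 2-cells. The 2-cells coming from $\alpha$, $\beta$ and $S$ become $r_{10}$, $r_{11}$ and $r_{12}$. What remains is the complex of the presentation of $\Delta$, with one 3-cell attached. Thus $\Delta\cong\ker\psi$, and this space is a $K(\Delta,1)$.

One hemisphere of the attaching sphere is $D$. The other consists of the annulus along $\kappa$ and the two copies of $r_{12}$ in $Y$. The relator for $H$ used in [6] is a cyclic permutation of $\bar\kappa$, with $z'=\bar\lambda$ and $z''=\mu$. As the text of [6] explains, figure 3a is a diagram over $r_1,\dots,r_9$ for the image of this relator, and figure 3b is the second hemisphere. We need nothing more about the figures, since every choice of $D$ works.

*The cohomological dimension.* Let $\Sigma_U$ be the cube complex with vertex set $\Gamma_U$ and with a cube for each coset of each $\Gamma_T$, where $T\subseteq U$ is a clique. This is the cubical form of Davis' complex. It is contractible by induction on $|U|$: the complex $\Sigma_{U+p}$ consists of copies of $\Sigma_U$ joined by copies of $\Sigma_L\times[0,1]$, in the pattern of the tree $(*)$.

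The group $\Delta$ acts freely on the cubes of the 3-dimensional complex $\Sigma=\Sigma_V$, with finitely many orbits. So the cellular chains form a resolution of length three by finitely generated free modules. Right exactness of the tensor product gives, for every module $M$,
$$H^3(\Delta;M)\cong H^3_c(\Sigma;\mathbb Z)\otimes_{\mathbb Z\Delta}M .$$

Every square of $\Sigma$ lies in exactly two 3-cubes. Thus $H^3_c(\Sigma;\mathbb Z)$ is generated by the 3-cubes, with one relation $\pm Q\pm Q'=0$ for each square. The cubes and squares at a single vertex correspond to the triangles and edges of $K$, and these generators and relations present $H^2(K;\mathbb Z)=\mathbb Z/2$. So all 3-cubes at a vertex have the same class, which is killed by 2.

Adjacent vertices share a 3-cube, so all 3-cubes have the same class. This class is non-zero, because counting cubes modulo 2 respects the relations. Hence $H^3_c(\Sigma;\mathbb Z)=\mathbb Z/2$ and
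$$H^3(\Delta;M)\cong M_\Delta/2M_\Delta ,$$
where $M_\Delta$ denotes the coinvariants.

If $2R\neq R$, this is non-zero for $M=R$, so $\operatorname{cd}_R\Delta=3$. If $2R=R$, it vanishes for every $R\Delta$-module, so $\operatorname{cd}_R\Delta\leq2$. Equality holds because $\Delta$ contains $\langle(be)^2,ik\rangle\cong\mathbb Z^2$. $\square$

**Remark.** The formula for $H^3(\Delta;M)$ is left as an exercise in [6].

## 6. Further questions.

1) Section 7 of [6] gives a presentation whose relators have total length 70, against 96 above. Can its 2-complex also be made aspherical by attaching one 3-cell?

2) Other orderings of the eleven vertices, and other bases for the groups $F$, give other presentations of $\Delta$. How short can they be? This bears on Question 4 of [6].

## 7. References.

[1] M. Bestvina, The virtual cohomological dimension of Coxeter groups, London Math. Soc. Lecture Notes **181** (1993), 19–23.

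[2] N. Bourbaki, Groupes et algèbres de Lie, Chapitres IV–VI, Hermann (1968).

[3] K. S. Brown, Cohomology of groups, Graduate Texts in Mathematics **87**, Springer (1982).

[4] I. M. Chiswell, Right-angled Coxeter groups, London Math. Soc. Lecture Notes **112** (1986), 297–304.

[5] M. W. Davis, Groups generated by reflections and aspherical manifolds not covered by Euclidean space, Ann. of Math. **117** (1983), 293–324.

[6] W. Dicks and I. J. Leary, On subgroups of Coxeter groups, London Math. Soc. Lecture Notes **252** (1998), 124–160; arXiv:0711.5011.

[7] A. Dranishnikov and T. Januszkiewicz, Every Coxeter group acts amenably on a compact space, Topology Proc. **24** (1999), 135–141.

[8] G. Ellis and E. Sköldberg, The $K(\pi,1)$ conjecture for a class of Artin groups, Comment. Math. Helv. **85** (2010), 409–415.

[9] S. Hermiller and Z. Šunić, Poly-free constructions for right-angled Artin groups, J. Group Theory **10** (2007), 117–138.

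[10] D. F. Holt and S. Rees, Generalising some results about right-angled Artin groups to graph products of groups, J. Algebra **371** (2012), 94–104.

[11] J.-P. Serre, Cohomologie des groupes discrets, Ann. of Math. Studies **70** (1971), 77–169.

[12] J.-P. Serre, Trees, Springer (1980).
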